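# Probability matching priors for smooth functionals of a distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the frequentist coverage of one-sided credible intervals for a functional of a completely unknown distribution. For every smooth functional of bounded features, we construct a proper prior, free of the data and of the sample size, whose coverage error is $O(n^{-1})$ under Cramér's condition. This is the accuracy of the studentized bootstrap. The prior is a bounded reweighting of a Dirichlet process, or of a member of a large class of priors on densities. We then prove two lower bounds for nonparametric priors with the Bernstein–von Mises property, with no smoothness assumption on the prior. On average over the prior, the absolute error cannot be $o(n^{-1})$ for a mean, and it cannot be $o(n^{-1/2})$ for all linear functionals at once.

## 1 Introduction

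A prior is probability matching for a quantity of interest if its posterior quantiles are also confidence bounds, with a coverage error smaller than the usual $n^{-1/2}$. In regular parametric models such priors are well understood. Welch and Peers (1963) showed that Jeffreys' prior has error $O(n^{-1})$ in dimension one. Peers (1965), Stein (1985) and Tibshirani (1989) studied the differential equation which gives this accuracy in the presence of nuisance parameters. Higher orders are treated by Mukerjee and Dey (1993), and several parameters of interest by Datta (1996). A full account is in Datta and Mukerjee (2004).

Frequentists obtain the order $n^{-1}$ without any model, through the studentized or accelerated bootstrap (Efron, 1987; Hall, 1992). The Bayesian nonparametric theory is mostly of first order. Bernstein–von Mises theorems, such as those of Lo (1987), Rivoirard and Rousseau (2012) and Castillo and Rousseau (2015), show that the coverage error tends to zero. Yang, Cheng and Dunson (2015) bound the remainder of the semiparametric theorem, up to logarithms, by $\sqrt n$ times the squared contraction rate, which exceeds $n^{-1/2}$. C.-S. Weng (1989) and Lo (1993) give second order approximations for the mean under the Dirichlet posterior and under other random weightings, but no matching prior.

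Matching has also been studied with the likelihood replaced by an empirical likelihood. Fang and Mukerjee (2006) and Chang and Mukerjee (2012) found that the standard versions admit no data-free matching prior. Errors $O(n^{-1})$, and even $o(n^{-1})$, have been reached with a specially designed pseudo-likelihood (Fang and Mukerjee, 2006) or with a prior that depends on the data (Mukerjee, 2008). Neither construction is an application of Bayes' rule. Sweeting (2011) points to the possible breakdown of the theory in high dimension, and to the wish for priors that are not tailored to one parameter.

This leaves three questions. Can a fixed prior on an infinite dimensional set of distributions be as accurate as the bootstrap? Can it be more accurate? Can one prior serve all functionals? We answer the first positively and the other two negatively. To our knowledge these are the first such results for genuine priors in the nonparametric sampling model. We only treat functionals of bounded features.

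The proofs use the behaviour of the posterior under exponential tilting of the distribution. This change of variables is used at first order by Rivoirard and Rousseau (2012) and Castillo and Rousseau (2015). We combine its infinitesimal form with the iteration of Stein's equation (Barbour, 1986); for parametric posteriors, see Woodroofe (1989) and R. C. Weng (2010). The lower bounds average the coverage over the prior, as in Stein (1985) and in the shrinkage argument of Bickel and Ghosh (1990).

### 1.1 Notations and aim

The sample $X^n=(X_1,\dots,X_n)$ is i.i.d. with law $P_0$ on a Polish space $\mathcal X$. We write $P\phi=\int\phi\,dP$. The empirical measure is $P_n$, and a hat denotes evaluation at $P_n$. The variable $Z$ is standard normal, with distribution function $\Phi$, density $\varphi$ and quantiles $z_u$.

Given a prior $\Pi$ and a real functional $\theta$, the credible bound of level $u\in(0,1)$ and its coverage error are
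$$q_u=\inf\{t:\ \Pi(\theta(P)\le t\mid X^n)\ge u\},\qquad \mathcal E_n(u,P_0)=P_0^n\{\theta(P_0)\le q_u\}-u .$$
Our aim is to find how small $\mathcal E_n$ can be made by the choice of $\Pi$.

### 1.2 Organization of the paper

Section 2 gives an expansion of the coverage error and the existence of matching priors, and applies them to Dirichlet processes and to priors on densities. Section 3 states the lower bounds. Section 4 collects the proofs.

## 2 Matching priors

### 2.1 Smooth functionals

Let $\psi$ be a bounded measurable map from $\mathcal X$ to a separable Hilbert space $\mathbb H$. We consider $\theta(P)=g(P\psi)$ under the following assumption.

**(A1)** The function $g$ is $C^\infty$ on a neighbourhood of the closed convex hull of $\psi(\mathcal X)$, with bounded derivatives of each order. The same holds for its Hessian $g''$, as a bounded map into the Hilbert–Schmidt operators.

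**Example 2.1.** For $\mathbb H=\mathbb R^d$ we obtain the smooth functions of means of Hall (1992).

**Example 2.2.** Gini's mean difference on $[0,1]$ is $2\int F(1-F)$, where $F$ is the distribution function. Let $(\phi_j)_{j\geq1}$ be the trigonometric basis, with $\phi_1=1$. Then (A1) holds with $\psi(x)=(j^{1/3}\int_x^1\phi_j)_j$ and $g(m)=2m_1-2\sum_j j^{-2/3}m_j^2$.

**Example 2.3.** Let $\theta(P)$ solve $P\rho(\cdot,t)=0$ in $[0,1]$. Suppose that $\rho$ and its $t$-derivatives are bounded, and that $-\partial_t\rho$, $\rho(\cdot,0)$ and $-\rho(\cdot,1)$ exceed a positive constant. Take $\psi(x)=\rho(x,\cdot)$, with squared norm $\sum_j a_j\|f^{(j)}\|_2^2$ for small enough $a_j>0$. The implicit function theorem gives (A1), the Hessian having rank at most two.

Let $\Sigma=\Sigma_P$ be the covariance operator of $\psi$ under $P$. With $g'$ and $g''$ evaluated at $P\psi$, we define the following functions of $P$:
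$$\sigma^2=\langle g',\Sigma g'\rangle,\qquad v=g'/\sigma,\qquad A=g''/\sigma,\qquad \ell=\langle v,\psi-P\psi\rangle,$$
$$\gamma=P\ell^3,\qquad b=\operatorname{tr}(A\Sigma),\qquad c=\langle\Sigma v,A\Sigma v\rangle .$$
Thus $\ell$ is the standardized influence function and $\gamma$ is its skewness, while $b$ measures bias and $c$ curvature.

Put $\Psi=(\psi,\psi^{\otimes2},\psi^{\otimes3})$, with values in the Hilbert space $\mathbb K=\mathbb H\oplus\mathbb H^{\otimes2}\oplus\mathbb H^{\otimes3}$. A *moment function* is a map $P\mapsto H(P\Psi)$, where $H$ is $C^\infty$ near the convex set of all $P\Psi$, and $H$ and each of its derivatives are bounded on this set. For every $\epsilon>0$, the quantities $\sigma$, $1/\sigma$, $v$, $\gamma$, $b$ and $c$ coincide on $\{\sigma>\epsilon\}$ with moment functions.

### 2.2 Coverage under priors that are regular along exponential tilts

We let the prior be a probability on a measurable space $\Omega$, each $\omega\in\Omega$ determining a distribution $P=P_\omega$. We suppose that $\mathbb K$ acts measurably on $\Omega$, by $\omega\mapsto\omega+\eta$, in such a way that
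$$dP_{\omega+\eta}\propto \exp\langle\eta,\Psi\rangle\,dP_\omega .$$
A measurable function $F$ on $\Omega$ is *smooth* if $\eta\mapsto F(\omega+\eta)$ is $C^\infty$, and if $F$ and its derivatives of each order are bounded uniformly in $\omega$. We write $\nabla F$ for the gradient at $\eta=0$ and $\nabla_\eta F$ for a directional derivative. Since
$$\nabla_\eta (P\phi)=\operatorname{Cov}_P(\phi,\langle\eta,\Psi\rangle),$$
moment functions are smooth.

Fix $\epsilon>0$ and a class $\mathcal P$ of true distributions. We use two further assumptions.

**(A2)** There is a smooth $L:\Omega\to\mathbb K$ such that, for $P_0\in\mathcal P$ and $P_0^n$-almost every sample, all smooth real $F$ satisfy
$$\mathbb E^\Pi[\nabla F+FL\mid X^n]=n\,\mathbb E^\Pi[F\,(P-P_n)\Psi\mid X^n].\tag{2.1}$$

**(A3)** There is a positive function $\varrho$ such that every $P_0\in\mathcal P$ satisfies $\sigma(P_0)\ge2\epsilon$ and
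$$\sup_{|t|\ge r}|P_0\exp(it\ell_{P_0})|\le1-\varrho(r)\qquad\text{for all } r>0 .$$

Assumption (A2) says that the prior has logarithmic derivative $L$ along the tilts. We verify it in Section 2.3. Assumption (A3) is a uniform Cramér condition on the influence function alone. Neither a posterior contraction rate nor a smooth density for $P_0$ is required.

The coverage is governed by
$$\delta=\langle v,L\rangle+b-c-\gamma/2 .\tag{2.2}$$
Since $\operatorname{tr}\nabla v=b-c-\gamma/2$, this is the divergence of $v$ with respect to $\Pi$. The equation $\delta=0$ is therefore the analogue of the equation of Peers and Stein.

**Theorem 2.1.** *Assume (A1)–(A3), and that $\delta$ coincides on $\{\sigma>\epsilon\}$ with a moment function. Then there is a constant $C$ such that, for all $n$,*
$$\sup_{P_0\in\mathcal P}\ \sup_{0<u<1}\Big|\mathcal E_n(u,P_0)-\frac{\delta(P_0)\varphi(z_u)}{\sqrt n}\Big|\le\frac Cn .$$

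Our main result states that the matching equation can always be solved.

**Theorem 2.2.** *Assume (A1), let $\Pi_0$ satisfy (A2), and let $\epsilon>0$. There is a smooth, hence bounded, function $w$, depending only on $\theta$, $\Pi_0$ and $\epsilon$, such that the proper prior $d\Pi\propto e^w\,d\Pi_0$ has $\delta=0$ on $\{\sigma>\epsilon\}$. Consequently, under (A3),*
$$\sup_{P_0\in\mathcal P}\ \sup_{0<u<1}|\mathcal E_n(u,P_0)|\le C/n .$$

These theorems are proved in Sections 4.2 and 4.3. The posterior of $\Pi$ is that of $\Pi_0$ reweighted by $e^w$. Hence the two priors have the same support, and the same contraction rates in every metric.

**Remark 1.** Suppose that $\mathbb H=\mathbb R^d$ and that $g$ is smooth only near a compact set containing the $P_0\psi$, as for a correlation or a regression coefficient. We may then build the prior from a smooth extension of $g$. By Lemma 4.1 below, this changes the posterior distribution function by $O(n^{-1})$ outside an event of probability $O(n^{-1})$, so the conclusion remains valid.

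### 2.3 Dirichlet processes and priors on densities

*Dirichlet processes.* Let $\Omega$ be the set of all distributions, and let $\Pi_0$ be the Dirichlet process with base measure $\alpha$ of mass $|\alpha|$. We use the usual posterior, with base measure $\alpha_n=\alpha+nP_n$. Let $P^\phi\propto e^\phi P$, with $\phi$ bounded. The quasi-invariance of the gamma process (Tsilevich, Vershik and Yor, 2001) gives
$$\mathbb E^{\Pi_0}[F(P)\mid X^n]=\mathbb E^{\Pi_0}\big[F(P^\phi)\,e^{\alpha_n\phi}(Pe^\phi)^{-|\alpha_n|}\mid X^n\big].$$
Taking $\phi=\langle\eta,\Psi\rangle$ and differentiating at $\eta=0$ yields (2.1) for every sample, with $L=\alpha\Psi-|\alpha|P\Psi$.

*Priors on densities.* Let $p_*$ be a random positive density with respect to a measure $\nu$, with an arbitrary law. Suppose that
$$\Psi=\Psi_0+\sum_{j\ge1}\Psi_j\phi_j,\qquad \sum_j\|\Psi_j\|<\infty,\qquad\sum_j\|\phi_j\|_\infty<\infty,$$
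for vectors $\Psi_j\in\mathbb K$ and real functions $\phi_j$. Let $P$ have density proportional to $p_*\exp\sum_j\beta_j\phi_j$, where the $\beta_j$ are independent of $p_*$ and i.i.d. with the logistic density $\pi_1$.

Here $\omega=(p_*,\beta)$, and $\eta$ shifts $\beta_j$ by $\langle\eta,\Psi_j\rangle$. With $\phi=\langle\eta,\Psi\rangle$, this shift multiplies the prior and the likelihood respectively by
$$\prod_j\frac{\pi_1(\beta_j+\langle\eta,\Psi_j\rangle)}{\pi_1(\beta_j)}\qquad\text{and}\qquad e^{nP_n\phi}(Pe^\phi)^{-n}.$$
All derivatives of $\log\pi_1$ are bounded. Differentiating in Bayes' formula therefore gives (A2) for $P_0\ll\nu$, with $L=\sum_j(\log\pi_1)'(\beta_j)\Psi_j$.

When $\mathbb H=\mathbb R^d$, the coordinates of $\Psi$ can serve as the $\phi_j$. Thus every prior on positive densities, for instance a Dirichlet mixture of normals or a logistic Gaussian process, satisfies (A2) once it is tilted by a random cubic polynomial in $\psi$.

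**Corollary 2.1.** *Under (A1) and (A3), each of these priors has a bounded reweighting with coverage error $O(n^{-1})$. The unweighted Dirichlet process has*
$$\mathcal E_n(u,P_0)=n^{-1/2}\varphi(z_u)\,\big(\alpha\ell+b-c-\gamma/2\big)(P_0)+O(n^{-1}).$$

As an illustration, take the mean $\theta(P)=P\psi$, for which $b=c=0$ and $\nabla_v\log\sigma=\gamma/2$. The Bayesian bootstrap of Rubin (1981) is the improper case $\alpha=0$, and it satisfies (2.1) with $L=0$. Its error is $-\gamma\varphi(z_u)/(2\sqrt n)+O(n^{-1})$. Weighting each replicate by its standard deviation, smoothly kept positive below $\epsilon$, removes the leading term.

## 3 Lower bounds for arbitrary priors

In this section $\theta(P)=P\psi$, with $\psi$ real and bounded. The prior is any probability on the set of distributions such that the law of $\psi$ has infinite support for $\Pi$-almost every $P$. Let $\mathbb P$ be the joint law of $P\sim\Pi$ and $X^n\sim P^n$. We replace (A2) by a first order assumption.

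**(B$_k$)** The posterior law of $\theta$ has no atoms, $\mathbb P$-almost surely. The bounded Lipschitz distance between the posterior law of $\sqrt n(P-P_n)(\psi,\dots,\psi^k)$ and the centred Gaussian law with the empirical covariance tends to zero in $\mathbb P$-probability.

Dirichlet processes satisfy this when $\psi$ has no atoms under $\alpha$; for the Gaussian limit see Ghosal and van der Vaart (2017, Chapter 12). The density priors of Section 2.3 satisfy it when $\psi,\dots,\psi^{2k}$ are among the $\phi_j$. Indeed (2.1) and Lemma 4.1 then hold for these powers, and show that the posterior characteristic function solves the Gaussian differential equation up to $O(n^{-1/2})$. In both cases quasi-invariance excludes atoms, because $\theta$ increases strictly under tilting by $\psi$. Bounded reweighting as in Theorem 2.2 preserves (B$_k$), since the two posteriors merge in total variation by martingale convergence.

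### 3.1 No prior matches all functionals

A *cylinder function* has the form $\chi(P)=H(P\phi_1,\dots,P\phi_m)$, with $H\in C^\infty(\mathbb R^m)$ and bounded $\phi_j$. Let $\mathcal C_\epsilon$ be the set of those which vanish on $\{\sigma\le\epsilon'\}$ for some $\epsilon'>\epsilon$. We set
$$D_\phi\chi(P)=\frac d{dt}\chi(P^{t\phi})\Big|_{t=0},\qquad D=D_\psi .$$
The operators $D_\phi$ commute. The set $\mathcal C_\epsilon$ is stable under them, and under multiplication by cylinder functions and by powers of $\sigma$.

**Theorem 3.1.** *Under (B$_1$), for all $\epsilon>0$, $\chi\in\mathcal C_\epsilon$ and $u\in(0,1)$,*
$$\sqrt n\int\chi(P)\,\mathcal E_n(u,P)\,d\Pi(P)\longrightarrow-\varphi(z_u)\int\sigma^{-1}D\chi\,d\Pi .$$

So the matching equation, in the weak form
$$\int\sigma^{-1}D\chi\,d\Pi=0\qquad\text{for all }\chi\in\mathcal C_\epsilon,\tag{3.1}$$
is necessary however irregular the prior may be. It cannot hold for all functionals at once.

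**Corollary 3.1.** *Let $\mathcal X=[0,1]$. Suppose that $\Pi$-almost every $P$ has infinite support, and that (B$_1$) holds for every nonconstant polynomial. Then there are a polynomial $\psi$ and $\epsilon>0$ such that, for all $u\in(0,1)$,*
$$\liminf_n\ \sqrt n\int_{\{\sigma>\epsilon\}}|\mathcal E_n(u,P)|\,d\Pi(P)>0 .$$

**Remark 2.** The threshold $\epsilon$ in Theorem 2.2 is the price of a proper prior. Take $\chi=\theta\,\zeta(m^{-1}\log\sigma)$, where $\zeta$ is smooth, vanishes below $-2$ and equals one above $-1$. Then $\sigma^{-1}D\chi=\sigma\zeta+\theta\gamma\zeta'/(2m)$. Letting $m\to\infty$ shows that no proper prior with $\int|\gamma|\,d\Pi<\infty$ satisfies (3.1) for every $\epsilon$.

### 3.2 The order $n^{-1}$ cannot be improved

**Theorem 3.2.** *Assume (B$_7$), and let $\epsilon>0$ satisfy $\Pi(\sigma>\epsilon)>0$. There is $\chi\in\mathcal C_\epsilon$ such that, for every $u\ne1/2$, the sequence $n\int\chi\,\mathcal E_n(u,\cdot)\,d\Pi$ has a nonzero limit. The limit is finite if (3.1) holds and infinite otherwise. In particular,*
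$$\liminf_n\ n\int_{\{\sigma>\epsilon\}}|\mathcal E_n(u,P)|\,d\Pi(P)>0 .$$

Both lower bounds hold a fortiori for the supremum of the error over any model carrying the prior. They come from smooth signed averages, so they are not lattice effects. Theorem 3.2 separates Bayes' rule from the pseudo-posteriors of Fang and Mukerjee (2006) and Mukerjee (2008), which do reach $o(n^{-1})$ for the mean.

## 4 Proofs

The letter $C$ stands for constants which may change from line to line, and $E$ denotes posterior expectation.

For a function $h$ of polynomial growth, let $h_k$ be the mean of $H_k(Z)h(Z)$, where $H_k$ is the $k$th monic Hermite polynomial. The *Stein solution* of $h$ is the function $f$ of polynomial growth such that $f'(y)-yf(y)=h(y)-h_0$. Polynomial bounds on $h$ give polynomial bounds on $f$ and $f'$, and both are bounded if $h$ is. Gaussian integration by parts gives
$$f_k=-h_{k+1}/(k+1).\tag{4.1}$$
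For $h=1_{(-\infty,z]}$ we have $h_k=-H_{k-1}(z)\varphi(z)$ when $k\ge1$.

### 4.1 An expansion of the posterior

We assume (A1) and fix a sample for which (2.1) holds. All bounds are uniform in $n$ and in the sample. With $\Xi=\sqrt n(P-P_n)\Psi$, identity (2.1) reads
$$E[F\,\Xi]=n^{-1/2}E[\nabla F+FL].\tag{4.2}$$

**Lemma 4.1.** *For every integer $p\geq1$, $E\|\Xi\|^{2p}\le C_p$.*

**Proof.** We have $n^{-1/2}\nabla\Xi=K_P$, the covariance operator of $\Psi$, whose trace is at most $\sup\|\Psi\|^2$. Let $(\eta_j)$ be an orthonormal basis of $\mathbb K$. Apply (4.2) in the direction $\eta_j$ to $\langle\eta_j,\Xi\rangle\|\Xi\|^{2p-2}$, and sum over $j$. This gives
$$E\|\Xi\|^{2p}\le(2p-1)\sup\|\Psi\|^2\,E\|\Xi\|^{2p-2}+\sup\|L\|\,E\|\Xi\|^{2p-1}.$$
All terms are finite, so Hölder's inequality concludes. ∎

Put $W=\sqrt n(\theta(P)-\hat\theta)/\hat\sigma$, and
$$a_1=\delta-b/2+c+\gamma/2,\qquad a_3=\gamma/3+c/2 .$$

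**Proposition 4.1.** *Suppose that $\delta$ coincides with a moment function on $\{\sigma>\epsilon\}$, and that $\hat\sigma\ge3\epsilon/2$. Then, uniformly over measurable $h$ with $|h|\le1$,*
$$E\,h(W)=h_0+n^{-1/2}(\hat a_1h_1+\hat a_3h_3)+O(n^{-1}).$$

**Proof.** The statement bounds the total variation of a signed measure, so we may take $h\in C^\infty$. In the intermediate steps we allow $|h(y)|\le C(1+|y|)^C$. The error terms depend on this bound but not on the derivatives of $h$.

*Step 1: removing derivatives.* Set
$$\xi=\sqrt n(P-P_n)\psi,\qquad Y=\langle\hat v,\xi\rangle,\qquad \partial=n^{-1/2}\nabla_{\hat v},\qquad\lambda=\langle\hat v,L\rangle .$$
By (4.2),
$$E[\partial F]=E[(Y-n^{-1/2}\lambda)F].\tag{4.3}$$

Call a smooth function $G$, possibly depending on $n$ and on the sample, a *symbol* if $\|\partial^jG\|\le C_j(1+\|\Xi\|)^{C_j}$ for all $j\ge0$. Fixed smooth functions are symbols. So is $\Xi$, because $\partial^j\Xi$ is bounded for $j\ge1$. Products of symbols are symbols. By the integral form of the remainder, the Taylor remainder of order $k$ of a moment function at $P_n$ is $n^{-k/2}$ times a symbol. In particular,
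$$W-Y=\frac{\langle\xi,\hat A\xi\rangle}{2\sqrt n}+\frac{\text{symbol}}{n}.\tag{4.4}$$

Let $W_s=Y+s(W-Y)$ for $0\le s\le1$. Both $\partial Y=\operatorname{Var}_P\hat\ell$ and $\partial W=\langle g'(P\psi),\Sigma_P\hat v\rangle/\hat\sigma$ are Lipschitz in $P\Psi$ and equal one at $P_n$. Hence there is a fixed $r_0>0$ such that $\partial W_s\ge1/2$ and $\sigma(P)>\epsilon$ whenever $\|\Xi\|\le r_0\sqrt n$. Call a symbol *local* if it vanishes outside this set.

If $G$ is a local symbol, so is $\tilde G=G/\partial W_s$. Applying (4.3) to $\tilde G\,h^{(k-1)}(W_s)$ gives
$$E[G\,h^{(k)}(W_s)]=E\big[\{(Y-n^{-1/2}\lambda)\tilde G-\partial\tilde G\}\,h^{(k-1)}(W_s)\big].$$
The expression in braces is again a local symbol. Iterating, and using $|W_s|\le C\|\Xi\|$ and Lemma 4.1, we obtain
$$E[G\,h^{(k)}(W_s)]=O(1)\qquad\text{for every local symbol $G$ and every }k .\tag{4.5}$$

Let $\zeta$ be a smooth cutoff function of $\|\Xi\|^2/n$, equal to one near zero and to zero beyond $r_0^2$. Write $\bar EG=E[\zeta G]$. Then $n^{-1/2}\nabla\zeta$ is $n^{-1}$ times a local symbol, and $E(1-\zeta)=O(n^{-1})$. Taylor's formula for $s\mapsto h(W_s)$, with (4.4) and (4.5), gives for bounded $h$
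$$E\,h(W)=\bar E\,h(Y)+\frac1{2\sqrt n}\bar E[h'(Y)\langle\xi,\hat A\xi\rangle]+O(n^{-1}).\tag{4.6}$$

*Step 2: the law of $Y$.* With $Y_2=\sqrt n(P-P_n)\hat\ell^2$ we have $\partial Y=1+n^{-1/2}Y_2-Y^2/n$. Let $f$ be the Stein solution of $h$. Applying (4.3) to $\zeta f(Y)$ gives
$$\bar E\,h(Y)=h_0-n^{-1/2}\bar E[Y_2f'(Y)+\lambda f(Y)]+O(n^{-1}).\tag{4.7}$$
In particular $\bar Eh(Y)=h_0+O(n^{-1/2})$.

For a polynomial $p$, (4.3) and (4.5) give
$$\bar E[p(Y)h^{(k)}(Y)]=\bar E[(Yp(Y)-p'(Y))h^{(k-1)}(Y)]+O(n^{-1/2}).$$
Iterating from $p=1$, and then applying (4.7) to $H_kh$, we find
$$\bar E\,h^{(k)}(Y)=h_k+O(n^{-1/2}).\tag{4.8}$$

Now let $\phi=\langle\eta,\Psi\rangle$, with $\eta\in\mathbb H\oplus\mathbb H^{\otimes2}$ and $\|\eta\|\le C$. Then $\operatorname{Cov}_P(\phi,\hat\ell)$ is a moment function, so it differs from its value at $P_n$ by $n^{-1/2}$ times a symbol. Using (4.2) in the direction $\eta$, with (4.5) and (4.8), we get
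$$\bar E[\sqrt n(P-P_n)\phi\cdot h^{(k)}(Y)]=P_n(\phi\hat\ell)\,h_{k+1}+O(n^{-1/2}).\tag{4.9}$$
For instance $\bar E[Y_2f'(Y)]=\hat\gamma f_2+O(n^{-1/2})$.

On the support of $\zeta$, we have $|\lambda-\langle v,L\rangle|\le C\|\Xi\|/\sqrt n$ and $\langle v,L\rangle=a_1-b/2$. Hence $|\lambda-\hat a_1+\hat b/2|\le C\|\Xi\|/\sqrt n$ there. By (4.1), formula (4.7) becomes
$$\bar E\,h(Y)=h_0+n^{-1/2}\big\{\hat\gamma h_3/3+(\hat a_1-\hat b/2)h_1\big\}+O(n^{-1}).\tag{4.10}$$

*Step 3: the quadratic term.* Let $(\eta_j)$ be an orthonormal basis of $\mathbb H$. Apply (4.2) in the direction $\eta_j$ to $\zeta h'(Y)\langle\eta_j,\hat A\xi\rangle$ and sum over $j$. The sum is dominated because $\Sigma_P$ has bounded trace. By (4.5),
$$\bar E[h'(Y)\langle\xi,\hat A\xi\rangle]=\bar E[h'(Y)\operatorname{tr}(\hat A\Sigma_P)]+\bar E[h''(Y)\langle\hat A\Sigma_P\hat v,\xi\rangle]+O(n^{-1/2}).$$
Replacing $\Sigma_P$ by $\hat\Sigma$ costs $O(n^{-1/2})$, again by (4.5). By (4.8) and (4.9), the right side is then $\hat bh_1+\hat ch_3+O(n^{-1/2})$. Inserting this and (4.10) in (4.6) proves the proposition. ∎

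### 4.2 Proof of Theorem 2.1

We use the following consequence of the main theorem of Bentkus, Götze and van Zwet (1997).

**Theorem 4.1.** *Let $T$ be a symmetric function of i.i.d. variables $V_1,\dots,V_n$, with Hoeffding decomposition*
$$T=\mathbb ET+n^{-1/2}\sum_it_1(V_i)+n^{-3/2}\sum_{i<j}t_2(V_i,V_j)+\cdots,$$
*and let $\Delta_iT=T-\mathbb E[T\mid V_j,\ j\ne i]$. Suppose that $s_T^2=\operatorname{Var}T\in[1/2,2]$, and that $\mathbb Et_1^4$, $\mathbb Et_2^4$ and $n^5\,\mathbb E(\Delta_1\Delta_2\Delta_3T)^2$ are at most $B$. Suppose also that $\sup_{|t|\ge r}|\mathbb E\exp(itt_1)|\le1-\varrho_1(r)$ for all $r>0$, with $\varrho_1>0$. Then*
$$\sup_x\Big|\Pr\{T-\mathbb ET\le s_Tx\}-\Phi(x)+\frac{k_3}{6\sqrt n}(x^2-1)\varphi(x)\Big|\le\frac{C(B,\varrho_1)}n,$$
*where $k_3=s_T^{-3}\big\{\mathbb Et_1^3+3\,\mathbb E[t_1(V_1)t_1(V_2)t_2(V_1,V_2)]\big\}$.*

*Step 1: a pivot.* Extend $1/\sigma$, $a_1$ and $a_3$ from $\{\sigma>\epsilon\}$ to moment functions. Put $s(P)=(\theta(P_0)-\theta(P))/\sigma(P)$, $W^0=\sqrt n\,s(P_n)$ and $G=s-a_3s^2$. Define
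$$T=W^0-n^{-1/2}\{\hat a_1+\hat a_3((W^0)^2-1)\}=\sqrt n\,G(P_n)+n^{-1/2}(\hat a_3-\hat a_1).$$
Outside an event of probability $O(n^{-1})$, the norm of $(P_n-P_0)\Psi$ is so small that $\hat\sigma\ge3\epsilon/2$ and $|T-W^0|\le|W^0|/2+C$. Proposition 4.1 and Taylor's formula for $\Phi$ then give
$$\Pi(\theta\le\theta(P_0)\mid X^n)=\Phi(T)+O(n^{-1}),$$
and the same holds for the event $\theta<\theta(P_0)$. Therefore, outside the exceptional event,
$$\{\Phi(T)<u-C/n\}\subset\{\theta(P_0)\le q_u\}\subset\{\Phi(T)\le u+C/n\}.\tag{4.11}$$

*Step 2: its cumulants.* In this step, quantities without an argument are evaluated at $P_0$. The influence function of $\log\sigma$ is
$$r=\tfrac12(\ell^2-1)+\langle A\Sigma v,\psi-P_0\psi\rangle,\qquad\text{with}\quad P_0(r\ell)=\gamma/2+c .$$
Thus $G(P_0+\mu)=-\mu\ell+Q(\mu,\mu)+O(\|\mu\Psi\|^3)$, where $Q$ is the symmetric bilinear form given by
$$Q(\mu,\mu)=(\mu\ell)(\mu r)-\tfrac12\langle\mu\psi,A\,\mu\psi\rangle-a_3(\mu\ell)^2 .$$

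Let $\mu_x$ be the point mass at $x$ minus $P_0$. Each observation moves $P_n\Psi$ by $O(n^{-1})$, so $|\Delta_1\cdots\Delta_mT|\le Cn^{1/2-m}$. Expand $T$ in the contributions of $X_1$ and $X_2$ to $(P_n-P_0)\Psi$. The contribution of the other observations is centred, with second moment $O(n^{-1})$. This gives, uniformly,
$$t_1=-\ell+O(n^{-1}),\qquad t_2(x,y)=2Q(\mu_x,\mu_y)+O(n^{-1/2}).$$
The nonlinear part of $T$ has variance at most $n^2\,\mathbb E(\Delta_1\Delta_2T)^2$, so $\operatorname{Var}T=1+O(n^{-1})$. Moreover,
$$\mathbb E\,Q(\mu_{X_1},\mu_{X_1})=\gamma/2+c-b/2-a_3,\qquad Q(\ell P_0,\ell P_0)=\gamma/2+c/2-a_3=\gamma/6 .$$
It follows that
$$\sqrt n\,\mathbb ET=\gamma/2+c-b/2-a_1+O(n^{-1/2})=-\delta+O(n^{-1/2}),$$
$$k_3=-\gamma+6Q(\ell P_0,\ell P_0)+O(n^{-1/2})=O(n^{-1/2}).$$

*Step 3: its distribution.* Let $T^*=T+n^{-3/2}\sum_iZ_i$, where the $Z_i$ are standard normal and independent of each other and of the sample. By (A3), for $|t|\ge r'>0$ the characteristic function of $t_1+Z_1/n$ is bounded in modulus by
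$$\min\big\{1-\varrho(r')+C|t|/n,\ \exp(-t^2/2n^2)\big\}.$$
This is bounded away from one, uniformly in $n$. Theorem 4.1, applied with $V_i=(X_i,Z_i)$, gives
$$\sup_x|\Pr\{T^*\le x\}-\Phi(x+\delta/\sqrt n)|\le C/n .$$

Now $T^*-T$ is independent of $T$ and distributed as $Z/n$. Hence $T$ falls in any interval of length $1/n$ with probability $O(n^{-1})$, and the distribution functions of $T$ and $T^*$ differ by at most $C\,\mathbb E(1+|Z|)/n$. Thus, uniformly in $u$,
$$P_0^n\{\Phi(T)\le u\}=u+n^{-1/2}\delta\,\varphi(z_u)+O(n^{-1}).$$
The function $u\mapsto\varphi(z_u)$ is Hölder of order $1/2$ on $[0,1]$, so (4.11) completes the proof. ∎

### 4.3 Proof of Theorem 2.2

Let $L_0$ and $\delta_0$ belong to $\Pi_0$. If $w$ is smooth, applying (2.1) to $Fe^w$ shows that $\Pi$ satisfies (A2) with $L=L_0+\nabla w$. We must therefore solve
$$\nabla_vw=-\delta_0\qquad\text{on }\{\sigma>\epsilon\}.\tag{4.12}$$
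We use the fact that no gradient curve of $\theta$ stays in this set for long. In finite dimension, such a non-trapping condition is the classical criterion for solving first order equations (Duistermaat and Hörmander, 1972).

For each $\omega$, the vector field $\eta\mapsto g'(P_{\omega+\eta}\psi)$ on $\mathbb K$ is bounded with bounded derivatives, uniformly in $\omega$. Let $\eta_t$ be its integral curve from $0$, and put $\omega_t=\omega+\eta_t$. This is a flow on $\Omega$, and it is measurable by Picard iteration. The point $(\omega+\eta)_t$ is obtained by adding to $\omega$ the integral curve started at $\eta$. By smooth dependence on initial conditions, $\omega\mapsto F(\omega_t)$ is smooth whenever $F$ is, with bounds that are uniform for bounded $t$. Along the flow,
$$\frac d{dt}\theta(\omega_t)=\sigma^2(\omega_t).$$

Choose a smooth $\kappa:\mathbb R\to[0,1]$ equal to one below $\epsilon^2/2$ and to zero above $\epsilon^2$. Choose a smooth $\zeta$ with $\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$. The function $F=(1-\kappa(\sigma^2))\,\sigma\delta_0$ is smooth on $\Omega$. Define
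$$w(\omega)=\int_0^\infty F(\omega_t)\,\zeta\Big(\int_0^t\kappa(\sigma^2(\omega_s))\,ds\Big)\,dt .$$
Since $1-\kappa(\sigma^2)\le2\sigma^2/\epsilon^2$, we have
$$\int_0^t\kappa(\sigma^2(\omega_s))\,ds\ge t-4\sup|\theta|/\epsilon^2 .$$
So the integrand vanishes after a time that does not depend on $\omega$, and $w$ is smooth.

If $\sigma(\omega)>\epsilon$, then $\kappa(\sigma^2(\omega_s))=0$ for small $s$. For such $s$,
$$w(\omega)=\int_0^sF(\omega_t)\,dt+w(\omega_s).$$
Differentiating at $s=0$ gives $\sigma\nabla_vw=-\sigma\delta_0$, which is (4.12). The bound on the coverage error follows from Theorem 2.1. ∎

### 4.4 Proofs of Theorem 3.1 and Corollary 3.1

From now on $\mathbb E$ refers to the joint law $\mathbb P$. Put
$$R=\sqrt n\{\chi(P)-\chi(P_n)\},\qquad\hat z=\sqrt n(q_u-\hat\theta)/\hat\sigma,\qquad\rho=\sigma^{-1}D\chi .$$
The posterior probability of $\{\theta\le q_u\}$ is exactly $u$, and $\chi(P_n)$ is a function of the data. Hence
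$$\sqrt n\int\chi\,\mathcal E_n(u,\cdot)\,d\Pi=\mathbb E\big[R\,(1\{\theta(P)\le q_u\}-u)\big].\tag{4.13}$$
When $\hat\sigma>0$, the event on the right is $\{W\le\hat z\}$. By (B$_1$), $\hat z\to z_u$ in probability. Given $P$, the pair $(W,R)$ converges to a centred Gaussian pair in which $W$ has variance one and the covariance is $\rho(P)$. Finally, $R$ is bounded in $L^2(\mathbb P)$. So (4.13) tends to $-\varphi(z_u)\int\rho\,d\Pi$, which proves Theorem 3.1. ∎

Suppose that the corollary fails. By Theorem 3.1, equation (3.1) then holds for every nonconstant polynomial and every $\epsilon$. Let $\kappa_j$ be the cumulants of $\psi$ under $P$, so that $D\kappa_j=\kappa_{j+1}$, and let $\tau_\psi=\kappa_3/\kappa_2$. Replacing $\chi$ by $\sigma\chi$ in (3.1) gives
$$\int D_\psi\chi\,d\Pi=-\frac12\int\chi\,\tau_\psi\,d\Pi .\tag{4.14}$$
The left side is linear in $\psi$ and vanishes for constants.

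Let $\psi_1+\psi_2+\psi_3=1$, with nonconstant polynomials $\psi_i$. Take for $\chi$ the function $\sum_i\tau_{\psi_i}$, multiplied by nonnegative cutoffs of the three variances. Summing (4.14) over $i$ shows that $\sum_i\tau_{\psi_i}=0$ almost surely.

Fix a $P$ with infinite support at which this holds for all such triples with rational coefficients. Take a partition $B_1,B_2,B_3$ into sets of positive $P$-measure, and approximate its indicators by such triples in $L^3(P)$. For the indicator of a set $B$, $\tau$ equals $1-2P(B)$. We obtain
$$0=\sum_{i=1}^3(1-2P(B_i))=1,$$
a contradiction. ∎

### 4.5 Proof of Theorem 3.2

If (3.1) fails, Theorem 3.1 gives an infinite limit. So assume (3.1). Write $D_2=D_{\psi^2}$, $z=z_u$ and $\varphi=\varphi(z)$. We first show that, for every $\chi\in\mathcal C_\epsilon$ which is a smooth function of $P\psi,\dots,P\psi^6$,
$$n\int\chi\,\mathcal E_n(u,\cdot)\,d\Pi\longrightarrow-\frac{z\varphi}2\int\Big\{\frac{D_2\chi-2\theta D\chi}{\sigma^2}-\frac56\gamma\rho\Big\}\,d\Pi .\tag{4.15}$$

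*Step 1: integration by parts for the posterior.* Apply (4.14) to $F\prod_{i\le n}P\phi_i$, with $F\in\mathcal C_\epsilon$ and bounded $\phi_i$. We have
$$D\prod_iP\phi_i=P^n\Big[n(P_n-P)\psi\prod_i\phi_i(X_i)\Big].$$
Since the $\phi_i$ are arbitrary, it follows that almost surely
$$E[DF+F\tau_\psi/2-nF\,(P-P_n)\psi]=0 .\tag{4.16}$$

Suppose that $\chi$ vanishes on $\{\sigma\le\epsilon'\}$, and take $\epsilon<\epsilon_1<\epsilon_2<\epsilon'$. Let $\zeta\in\mathcal C_\epsilon$ be a function of $\sigma$ equal to one on $\{\sigma\ge\epsilon_1\}$. By approximation with rational polynomials, (4.16) holds outside a single null set for all $F=\zeta\,H(P\psi,\dots,P\psi^6)$ with $H\in C^1$. So $H$ may depend on the data.

We work on the event $\{\hat\sigma\ge\epsilon_2\}$, and write $\approx$ for equality up to $o(n^{-1/2})$ in $L^2(\mathbb P)$ on this event. By Hoeffding's inequality, the complementary event contributes an exponentially small term to (4.13). For the same reason, dropping $\zeta$ from (4.16) makes only exponentially small errors below.

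Put $\partial=D/(\hat\sigma\sqrt n)$ and $\lambda=\tau_\psi/(2\hat\sigma)$, which is bounded. Define $S$ and $R'$ by
$$\partial W=\sigma^2/\hat\sigma^2=1+n^{-1/2}S,\qquad\partial R=\hat\rho+n^{-1/2}R' .$$
Let $h$ be bounded and piecewise continuous, with Stein solution $f$, and let $G\in\{1,R\}$. Applying (4.16) to $\zeta Gf(W)$ gives
$$E[G\,(h(W)-h_0)]\approx-E[f(W)\,\partial G]-n^{-1/2}E\big[G\,\{Sf'(W)+\lambda f(W)\}\big].\tag{4.17}$$
A jump of $f'$ is handled by mollification, since the posterior law of $W$ has no atoms.

*Step 2: evaluation.* In this step $\gamma$, $\rho$, $\sigma$, $\theta$ and the derivatives of $\chi$ are evaluated at $P_n$. By (B$_7$) and the delta method, the posterior law of $(W,S,R,R')$ is asymptotically centred Gaussian, with $\operatorname{Var}W=1$ and
$$\operatorname{Cov}(W,S)=\gamma,\qquad\operatorname{Cov}(W,R)=\rho,\qquad\operatorname{Cov}(W,R')=\frac{D^2\chi}{\sigma^2},$$
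$$\operatorname{Cov}(S,R)=\Gamma:=\frac{D_2\chi-2\theta D\chi}{\sigma^2}.$$
Also $\lambda-\gamma/2\to0$ and $\hat z\to z$ in probability. Conditioning on $P$ shows that the four variables are bounded in every $L^p(\mathbb P)$ on our event. So, for the two choices of $h$ made below, each term of (4.17) carrying a factor $n^{-1/2}$ may be replaced by its Gaussian value.

With $G=1$, using (4.1), we get
$$E\,h(W)\approx h_0+n^{-1/2}\gamma\,(h_3/3+h_1/2).\tag{4.18}$$
Take first $h=1_{(-\infty,\hat z]}$, so that $Eh(W)=u$. Then
$$\Phi(\hat z)-u\approx n^{-1/2}\gamma\varphi\,\frac{2z^2+1}6,\qquad\varphi(\hat z)\approx\varphi-n^{-1/2}\gamma\varphi\Big(\frac{z^3}3+\frac z6\Big).$$
The Stein solution $f$ of this indicator has $f_k=H_k(\hat z)\varphi(\hat z)/(k+1)$. Applying (4.18) with $f$ in place of $h$ gives
$$E\,f(W)\approx\varphi(\hat z)+n^{-1/2}\gamma\varphi\,\frac{z^3}{12}\approx\varphi-n^{-1/2}\gamma\varphi\Big(\frac{z^3}4+\frac z6\Big).$$

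Now use (4.17) with $G=R$ and the indicator $h$. Since $ER\to0$, we may replace $h_0=\Phi(\hat z)$ by $u$. We find
$$E[R\,(h(W)-u)]\approx-\rho\,Ef(W)-n^{-1/2}\Big\{f_1\frac{D^2\chi}{\sigma^2}+f_1\Gamma+f_3\gamma\rho+\frac12f_1\gamma\rho\Big\}.$$
The terms in $z^3$ cancel, which leaves
$$E[R\,(h(W)-u)]\approx-\rho\varphi-\frac{z\varphi}{2\sqrt n}\Big\{\Gamma+\frac{D^2\chi}{\sigma^2}-\frac43\gamma\rho\Big\}.$$

We insert this in (4.13). A Taylor expansion given $P$, together with (3.1), shows that
$$\mathbb E\rho(P_n)=\int\rho\,d\Pi+O(n^{-1})=O(n^{-1}).$$
Applying (3.1) to the function $\rho$ gives $\int\sigma^{-2}D^2\chi\,d\Pi=\frac12\int\gamma\rho\,d\Pi$. This proves (4.15).

*Step 3: choice of $\chi$.* Let $d\Lambda=\sigma^{-1}d\Pi$, so that $\int DF\,d\Lambda=0$ for all $F\in\mathcal C_\epsilon$. The integral in (4.15) is
$$I=\int\big\{\sigma^{-1}D_2\chi-(2\theta/\sigma+5\gamma/6)\,D\chi\big\}\,d\Lambda .$$
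Using $D_2\kappa_2=\kappa_4+2\kappa_2^2+2\theta\kappa_3$, we compute
$$M:=D_2\log\sigma+\sigma D\Big(\frac{2\theta}\sigma+\frac{5\gamma}6\Big)=3\kappa_2+\frac{4\kappa_4}{3\kappa_2}-\frac{5\kappa_3^2}{4\kappa_2^2}.$$
Let $\zeta_0\in\mathcal C_\epsilon$ be a nonnegative function of $\sigma$ with $\int\zeta_0\,d\Pi>0$. Take $\chi_0=\zeta_0\,DM$ and $\chi=\sigma D\chi_0$, which involves six moments. Integrating by parts, and using $D_2D=DD_2$, we obtain
$$I=\int(D_2D\chi_0+M\,D\chi_0)\,d\Lambda=-\int\zeta_0\,(DM)^2\,d\Lambda .$$

It remains to show that $\Pi(DM=0)=0$. The functional $DM$ equals $4\kappa_5/(3\kappa_2)$ plus a function of the first four moments. Its influence function is thus a polynomial of degree five in $\psi$, which has positive variance under $\Pi$-almost every $P$. By (B$_7$), the posterior law of $\sqrt n\{DM(P)-DM(P_n)\}$ is asymptotically a nondegenerate Gaussian law. Its largest atom therefore tends to zero in probability, and
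$$\Pi(DM=0)=\mathbb E\,\Pi(DM=0\mid X^n)\longrightarrow0 .$$
Hence $I<0$, and the limit in (4.15) is nonzero whenever $u\ne1/2$. ∎
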